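\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\git}{/\!\!/}
\newcommand{\lrarr}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Pfaffian representations of a general quintic threefold]{On the number of Pfaffian representations of a general quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

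\begin{document}

\begin{abstract}
A general quintic form in five variables is the Pfaffian of a $10\times 10$ skew-symmetric matrix of linear forms in finitely many inequivalent ways, and Beauville asked for their number.

In this note we prove that there are at least $\binom{48}{24}>3\cdot 10^{13}$ such representations, and that this many of them can be real. They are obtained by smoothing a determinantal quintic with fifty nodes. The argument also shows, without the use of a computer, that a general quintic threefold is Pfaffian. The exact number of representations remains unknown.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\bbC$ unless stated otherwise. We put $S=\bbC[x_0,\ldots,x_4]$ and write $S_d$ for the space of forms of degree $d$. By $\Mat_n$ we denote the space of $n\times n$ matrices with entries in $S_1$, and by $\Sk_n\subset\Mat_n$ the subspace of skew-symmetric matrices. A Pfaffian representation of a quintic $f\in S_5$ is a preimage of $f$ under the map
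\begin{equation}\label{eqn_Pf}
\Pf\colon \Sk_{10}\lrarr S_5.
\end{equation}
Two representations $M$ and $M'$ are equivalent if $M'=GMG^t$ for some $G\in\SL_{10}$. When the threefold $X=\{f=0\}\subset\bbP^4$ is smooth, a representation $M$ defines a rank two Ulrich bundle $E$ on $X$ by the sequence
\begin{equation}\label{eqn_E}
0\lrarr\OO_{\bbP^4}(-1)^{\oplus 10}\stackrel{M}{\lrarr}\OO_{\bbP^4}^{\oplus 10}\lrarr E\lrarr 0.
\end{equation}

It was shown by Beauville and Schreyer \cite[\S 8 and Appendix]{B}, with the help of a computer calculation, that the map (\ref{eqn_Pf}) is dominant. A general quintic then has a finite number $N\ge 1$ of inequivalent Pfaffian representations. Beauville raised the problem of computing $N$ and pointed out its relation to the holomorphic Casson invariant of Thomas \cite{T}. We are not aware of any published lower bound for $N$ other than $N\ge 1$.

We do not determine $N$ in this paper. Our main result is the following partial answer.

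\medskip
{\bf Theorem \ref{thm_main}.}
{\it A general quintic threefold has at least
$$
\binom{48}{24}=32\,247\,603\,683\,100
$$
inequivalent Pfaffian representations. The corresponding Ulrich bundles are pairwise non-isomorphic.}
\medskip

The proof does not rely on Schreyer's calculation. We start from the quintic $\det A$, where $A\in\Mat_5$ is general. It has fifty nodes and a split Pfaffian representation with blocks $A$ and $-A^t$. To leading order, the problem of deforming this representation to a nearby quintic is described by a bilinear map with one component for each node. The uniform position of the nodes implies that this map defines a finite morphism $\bbP^{24}\times\bbP^{24}\to\bbP^{48}$, and the binomial coefficient is the degree of this morphism. In Proposition \ref{prop_local} we show that it is the exact contribution of the split representation to $N$.

In lower degrees Pfaffian representations come in families: of dimension five for a cubic threefold \cite{MT} and of dimension seven for a general quartic threefold \cite{IM}. On a general quintic all arithmetically Cohen--Macaulay bundles of rank two are infinitesimally rigid, as was proved by Chiantini and Madonna \cite{CM}. The idea of building a rank two Ulrich bundle from rank one sheaves on a special variety and then deforming it is not new; it was used for example by Faenzi \cite{F} for K3 surfaces.

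The fibres of our finite morphism are the critical sets of products of powers of linear forms. Such critical points were counted by Varchenko \cite{V} and by Orlik and Terao \cite{OT}. Varchenko also observed that for real forms and positive exponents they correspond to the bounded chambers of a hyperplane arrangement. This gives a real version of the bound:

\medskip
{\bf Theorem \ref{thm_real}.}
{\it There is a non-empty open set of real quintic forms, each of which has at least $\binom{48}{24}$ real Pfaffian representations that are pairwise inequivalent over $\bbC$.}

\section{Determinantal quintics}\label{sec_det}

\subsection{The nodes and the split representation}

For $A\in\Mat_5$ we denote by $I\subset S$ the ideal generated by the $4\times 4$ minors of $A$, and by $Z\subset\bbP^4$ the subscheme defined by $I$. We begin with some standard facts about $Z$.

\begin{lemma}\label{lem_Z}
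For a general $A$ the following holds:

(1) $Z$ consists of $50$ reduced points, at which $A$ has rank $3$, and $I$ is the ideal of all forms vanishing on $Z$;

(2) $\dim I_4=25$ and $\dim I_5=77$, so that $\dim S_5/I_5=49$;

(3) the differential $\delta\colon\Mat_5\to S_5$ of the determinant at $A$ has image $I_5$.
\end{lemma}
\begin{proof}
Let $T$ be the polynomial ring in the entries of the generic $5\times 5$ matrix and let $\mathbf I\subset T$ be the ideal of its $4\times 4$ minors. This ideal is prime, and $T/\mathbf I$ is Cohen--Macaulay of dimension $21$ \cite{HE}. We denote by $\Delta\subset\bbP^{24}$ the corresponding variety. A general $A$ identifies $S$ with the quotient of $T$ by $20$ general linear forms, which form a regular sequence on $T/\mathbf I$. Hence the Gulliksen--Neg\aa rd resolution \cite{GN} of $T/\mathbf I$ restricts to a resolution
$$
0\lrarr S(-10)\lrarr S(-6)^{\oplus 25}\lrarr S(-5)^{\oplus 48}\lrarr S(-4)^{\oplus 25}\lrarr S\lrarr S/I\lrarr 0.
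$$
This gives {\it (2)}. It also shows that $I$ is saturated and that $S/I$ has $h$-vector $(1,4,10,20,10,4,1)$, so that $Z$ has length $50$. By Bertini's theorem $Z$ is reduced and misses the locus of matrices of rank at most two, which has codimension $9$. This proves {\it (1)}. Finally, $\delta(D)=\mathrm{tr}(\mathrm{adj}(A)D)$, and the entries of $\mathrm{adj}(A)$ generate $I$. This proves {\it (3)}.
\end{proof}

For $A\in\Mat_5$ and $B,C\in\Sk_5$ we will use the notation
$$
M(A,B,C)=\begin{pmatrix} B & A\\ -A^t & C\end{pmatrix}\in\Sk_{10}.
$$
Every monomial in the Pfaffian of this matrix contains equally many entries of $B$ and of $C$. Therefore
\begin{equation}\label{eqn_expansion}
\Pf\, M(A,B,C)=\det A+q_A(B,C)+r_A(B,C),
\end{equation}
where $q_A$ has bidegree $(1,1)$ and $r_A$ has bidegree $(2,2)$ in $(B,C)$. We call $M_0=M(A,0,0)$ the split representation of $\det A$.

Consider the linear map $\Lambda(G,H)=GM_0-M_0H$, defined on pairs of constant $10\times 10$ matrices. In terms of $5\times 5$ blocks it is given by
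\begin{equation}\label{eqn_Lambda}
\Lambda(G,H)=\begin{pmatrix}
-G_{12}A^t-AH_{21} & G_{11}A-AH_{22}\\
-G_{22}A^t+A^tH_{11} & G_{21}A+A^tH_{12}
\end{pmatrix}.
\end{equation}
For $a,b\in\bbC$ we write $\diag(a,b)$ for the $10\times 10$ matrix with scalar diagonal blocks $a$ and $b$.

\begin{lemma}\label{lem_End}
For a general $A$ the kernel of $\Lambda$ consists of the pairs $(\diag(a,b),\diag(b,a))$ with $a,b\in\bbC$.
\end{lemma}
\begin{proof}
These pairs lie in the kernel for every $A$, so by semicontinuity one example is enough. Take $A=x_0A_0+x_1A_1+x_2A_2+x_3A_3$, where $A_0$ is the identity, $A_1$ is diagonal with distinct eigenvalues, all entries of $A_2$ equal $1$, and $A_3$ is not symmetric.

Up to signs, the vanishing of a block of (\ref{eqn_Lambda}) is an equation $G'A'=A''H'$ with $A',A''\in\{A,A^t\}$. The coefficient of $x_0$ gives $G'=H'$. The coefficients of $x_1$ and $x_2$ show that $G'$ commutes with $A_1$ and $A_2$, so it is scalar. For the two diagonal blocks we have $A'\ne A''$, and the coefficient of $x_3$ forces this scalar to vanish.
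\end{proof}

\subsection{The bilinear term of the Pfaffian}

We fix a vector in $\bbC^5$ representing each point $p\in Z$, so that forms can be evaluated at $p$. Choose $P,Q\in\SL_5$ such that $PA(p)Q^t$ is diagonal with entries $1,1,1,0,0$. Let $u_p,u'_p$ be the last two rows of $P$ and let $v_p,v'_p$ be the last two rows of $Q$. These pairs of vectors are bases of the left and of the right kernel of $A(p)$. For $B,C\in\Mat_5$ we define
$$
\beta_p(B)=\pm\, u_pB(p)(u'_p)^t,\qquad \gamma_p(C)=v_pC(p)(v'_p)^t,
$$
where the sign is specified in the next lemma. Up to non-zero factors, the restrictions of $\beta_p$ and $\gamma_p$ to $\Sk_5$ do not depend on the choices made. We collect these restrictions into linear maps
$$
\beta,\gamma\colon\Sk_5\lrarr\bbC^Z.
$$

\begin{lemma}\label{lem_q}
With a suitable choice of the sign, for every $p\in Z$ we have:

(1) $q_A(B,C)(p)=\beta_p(B)\gamma_p(C)$ for all $B,C\in\Sk_5$;

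(2) $\beta_p$ vanishes on the upper left block of $\Lambda(G,H)$ and $\gamma_p$ vanishes on its lower right block, for all $G$ and $H$.
\end{lemma}
\begin{proof}
{\it (1)} The substitution $(A,B,C)\mapsto(PAQ^t,PBP^t,QCQ^t)$ preserves the Pfaffian, hence each term of (\ref{eqn_expansion}). A monomial of $q_A$ contains three entries of $A$ from distinct rows and columns. After the substitution only one such monomial survives at $p$. Up to sign it is the product of the $(4,5)$ entries of $PB(p)P^t$ and $QC(p)Q^t$.

{\it (2)} This follows from (\ref{eqn_Lambda}), since $u_p,u'_p$ annihilate $A(p)$ on the left and $v_p^t,(v'_p)^t$ annihilate it on the right.
\end{proof}

\begin{lemma}\label{lem_rank}
For a general $A$ the maps $\beta$ and $\gamma$ have rank $25$.
\end{lemma}
\begin{proof}
Transposing $A$ interchanges the two maps, up to rescaling of coordinates, so we only consider $\gamma$. Let $A'$ be the matrix formed by the first three rows of $A$, and let $m_{ij}$ be its minor obtained by deleting the columns $i<j$. Denote by $J$ the ideal generated by $I$ and the ten cubics $m_{ij}$. By Proposition \ref{prop_J} in the Appendix, $J$ has no zeros in $\bbP^4$ and $\dim J_4=50$.

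In particular $A'(p)$ has rank $3$ for every $p\in Z$, so its kernel is spanned by $v_p^t$ and $(v'_p)^t$. The numbers $(-1)^{i+j}m_{ij}(p)$ are Pl\"ucker coordinates of this kernel. Thus there are constants $c_p\ne 0$ such that
$$
\sum_{i<j}(-1)^{i+j}C_{ij}(p)\,m_{ij}(p)=c_p\gamma_p(C)
$$
for all $C\in\Sk_5$. The quartics $\sum(-1)^{i+j}C_{ij}m_{ij}$ span $J_4$ modulo $I_4$, and by Lemma \ref{lem_Z} the kernel of the evaluation map $S_4\to\bbC^Z$ is $I_4$. Hence the rank of $\gamma$ equals $\dim J_4/I_4=50-25=25$.
\end{proof}

\begin{lemma}\label{lem_uniform}
For a general $A$ the following holds:

(1) a non-zero vector in the image of $\beta$ or of $\gamma$ has at most $24$ zero coordinates;

(2) the image of the evaluation map $S_5\to\bbC^Z$ is a hyperplane $\sum\lambda_pz_p=0$, where all $\lambda_p$ are non-zero.
\end{lemma}
\begin{proof}
Over a dense open subset $\Omega\subset\Mat_5$ the sets $Z$ form a finite \'etale covering of degree $50$. Its monodromy group is the full symmetric group. Indeed, $Z$ is a general hyperplane section of the irreducible curve cut out on $\Delta$ by a general $\bbP^5$, and the hyperplane sections of an irreducible complex curve have full symmetric monodromy \cite[Chapter III, \S 1]{ACGH}. Therefore for every $k\le 50$ the variety $\Omega_k$ of tuples $(A,p_1,\ldots,p_k)$, where the $p_i$ are distinct points of $Z$, is irreducible and finite over $\Omega$. A non-empty open condition on $\Omega_k$ then holds for all tuples over a general $A$.

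{\it (1)} Linear independence of $\gamma_{p_1},\ldots,\gamma_{p_{25}}$ on $\Sk_5$ is an open condition on $\Omega_{25}$, and it is non-empty by Lemma \ref{lem_rank}. So for a general $A$ any $25$ of the functionals $\gamma_p$ span the same space as all fifty of them. If $25$ of them vanish at $C$, then $\gamma(C)=0$. The same argument applies to $\beta$.

{\it (2)} The image is a hyperplane by Lemma \ref{lem_Z}. Taking $k=49$ we see that any $49$ points of $Z$ impose independent conditions on quintics. This means that no $\lambda_p$ vanishes.
\end{proof}

From now on we fix a matrix $A$ which satisfies the conclusions of the lemmas above and has irreducible determinant. We choose subspaces
$$
\fA\subset\Mat_5,\qquad \fB,\fC\subset\Sk_5
$$
complementary to the kernels of $\delta$, $\beta$ and $\gamma$ respectively. Their dimensions are $77$, $25$ and $25$. We also put $n=\binom{48}{24}$.

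\begin{prop}\label{prop_mu}
The bilinear map $q_A$ induces a finite surjective morphism
$$
\mu\colon\bbP(\fB)\times\bbP(\fC)\lrarr\bbP(S_5/I_5)
$$
of degree $n$.
\end{prop}
\begin{proof}
Let $B\in\fB$ and $C\in\fC$ be non-zero. By Lemma \ref{lem_uniform} the product $\beta_p(B)\gamma_p(C)$ vanishes for at most $48$ of the $50$ points $p$. By Lemma \ref{lem_q} this implies $q_A(B,C)\notin I_5$. So $\mu$ is a morphism $\bbP^{24}\times\bbP^{24}\to\bbP^{48}$ with $\mu^*\OO(1)=\OO(1,1)$. This line bundle is ample, hence $\mu$ is finite and surjective. Its degree is the top self-intersection number of $\OO(1,1)$, which is $\binom{48}{24}$.
\end{proof}

\section{Pfaffian representations of nearby quintics}

\subsection{Deformations of the split representation}

Let $g\in S_5\setminus I_5$ be a form whose class in $\bbP(S_5/I_5)$ is a regular value of $\mu$. We represent the $n$ points of its preimage by pairs $(B_k,C_k)$, $k=1,\ldots,n$. Choose a linear form $\ell$ on $\fB$ that vanishes at none of the $B_k$. We rescale the pairs so that $\ell(B_k)=1$ and $q_A(B_k,C_k)\equiv g$ modulo $I_5$. Then there are unique $D_k\in\fA$ with
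\begin{equation}\label{eqn_leading}
\delta(D_k)+q_A(B_k,C_k)=g.
\end{equation}

\begin{lemma}\label{lem_deform}
There exist matrices $M_k(s)\in\Sk_{10}$, holomorphic in $s$ near $0$, such that
$$
\Pf\,M_k(s)=\det A+s^2g,\qquad
M_k(s)=M_0+s\begin{pmatrix}B_k&0\\0&C_k\end{pmatrix}+O(s^2).
$$
For small $s\ne 0$ the map (\ref{eqn_Pf}) is a submersion at $M_k(s)$.
\end{lemma}
\begin{proof}
Consider the affine space $W=\fA\times\{B\in\fB:\ell(B)=1\}\times\fC$. Its dimension is $77+24+25=126=\dim S_5$. By (\ref{eqn_expansion}) we have
\begin{equation}\label{eqn_Phi}
\Pf\,M(A+s^2D,sB,sC)=\det A+s^2\Phi_s(D,B,C),
\end{equation}
where $\Phi_s\colon W\to S_5$ depends polynomially on $s^2$ and $\Phi_0(D,B,C)=\delta(D)+q_A(B,C)$.

Let us check that $\Phi_0$ is \'etale at $w_k=(D_k,B_k,C_k)$. Since $\delta$ maps $\fA$ isomorphically onto $I_5$, it is enough to consider the map
$$
\{\ell=1\}\times(\fC\setminus 0)\lrarr(S_5/I_5)\setminus 0
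$$
induced by $q_A$. This is an equivariant map of principal $\bbC^*$-bundles which covers the restriction of $\mu$ to an open subset. It is therefore \'etale over the points where $\mu$ is \'etale.

By (\ref{eqn_leading}) and the implicit function theorem, the equation $\Phi_s(w)=g$ has a holomorphic solution $w_k(s)$ with $w_k(0)=w_k$. We obtain $M_k(s)$ by substituting $w_k(s)$ into the matrix in (\ref{eqn_Phi}). For small $s$ the map $\Phi_s$ is \'etale at $w_k(s)$, which gives the last assertion.
\end{proof}

All the matrices $M_k(s)$ have the same limit as $s\to 0$. We show next that they are distinguished by their terms of first order.

\begin{lemma}\label{lem_distinct}
Let $k\ne l$. For small $s\ne 0$ the equation $GM_k(s)=M_l(s)H$ has no non-zero solution in pairs of constant matrices $(G,H)$.
\end{lemma}
\begin{proof}
Suppose that there are solutions $(G_j,H_j)$ of norm one for a sequence of non-zero numbers $s_j\to 0$. Write $(G_j,H_j)=\kappa_j+\rho_j$, where $\kappa_j$ lies in $\ker\Lambda$ and $\rho_j$ lies in a fixed complement to $\ker\Lambda$. By Lemma \ref{lem_deform} we have
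\begin{equation}\label{eqn_first_order}
\Lambda(\rho_j)+s_jG_j\begin{pmatrix}B_k&0\\0&C_k\end{pmatrix}-s_j\begin{pmatrix}B_l&0\\0&C_l\end{pmatrix}H_j=O(s_j^2).
\end{equation}
As $\Lambda$ is injective on the complement, it follows that $\rho_j=O(s_j)$. After passing to a subsequence we may assume that $\rho_j/s_j$ converges to some $\rho$ and that $\kappa_j$ converges to a non-zero element of $\ker\Lambda$. By Lemma \ref{lem_End} this element is $(\diag(a,b),\diag(b,a))$ with $(a,b)\ne(0,0)$.

Dividing (\ref{eqn_first_order}) by $s_j$ and passing to the limit we get
$$
\Lambda(\rho)+\begin{pmatrix}aB_k-bB_l&0\\0&bC_k-aC_l\end{pmatrix}=0.
$$
Part {\it (2)} of Lemma \ref{lem_q} now gives $\beta(aB_k-bB_l)=0$ and $\gamma(bC_k-aC_l)=0$. Since $\beta$ and $\gamma$ are injective on $\fB$ and $\fC$, we have $aB_k=bB_l$ and $bC_k=aC_l$. Hence both $a$ and $b$ are non-zero, and the pairs $(B_k,C_k)$ and $(B_l,C_l)$ define the same point of $\bbP(\fB)\times\bbP(\fC)$. This contradicts $k\ne l$.
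\end{proof}

For completeness we recall why the number $N$ is well defined, cf.\ \cite[\S 8]{B}.

\begin{lemma}\label{lem_finite}
The number of equivalence classes of Pfaffian representations of $f$ is finite and constant for $f$ in a dense Zariski open subset of $S_5$.
\end{lemma}
\begin{proof}
Suppose that $X=\{\Pf\,M=0\}$ is smooth. The sheaf $E$ in (\ref{eqn_E}) is then a rank two bundle on $X$ with $\det E=\OO_X(4)$, see \cite[\S 2]{B}. The Picard group of $X$ is generated by $\OO_X(1)$ and $H^0(X,E(-2))=0$, so $E$ is stable and hence simple. If $GMG^t=M$, then $G$ induces an automorphism of $E$ which acts on $H^0(X,E)=\bbC^{10}$ by $G$. Thus $G$ is scalar, and the orbit of $M$ has dimension $\dim\SL_{10}=99$.

On the other hand, the map (\ref{eqn_Pf}) is dominant by Lemma \ref{lem_deform}, so its general fibre is smooth of pure dimension $225-126=99$. The orbits are therefore the connected components of this fibre. The number of components of the fibres of a morphism is constant over a dense open subset of the target.
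\end{proof}

\begin{thm}\label{thm_main}
A general quintic threefold has at least $\binom{48}{24}$ inequivalent Pfaffian representations. The corresponding Ulrich bundles are pairwise non-isomorphic.
\end{thm}
\begin{proof}
Fix a small $s\ne 0$. By Lemma \ref{lem_deform} every quintic $f$ close to $\det A+s^2g$ has representations $M_1,\ldots,M_n$ close to $M_1(s),\ldots,M_n(s)$. Injectivity of the linear map $(G,H)\mapsto GM_k-M_lH$ is an open condition, so by Lemma \ref{lem_distinct} we may assume that it holds for all $k\ne l$.

An equivalence $M_l=GM_kG^t$ would give the non-zero element $(G,(G^t)^{-1})$ of the kernel of this map. So would an isomorphism of the cokernels of $M_k$ and $M_l$, because it lifts to the resolutions (\ref{eqn_E}). Hence the theorem holds for $f$ in a non-empty subset of $S_5$ which is open in the classical topology. The quintics admitting $n$ representations with the above injectivity property form a constructible set, so this set contains a dense Zariski open subset.
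\end{proof}

\subsection{The contribution of the split representation}

The Pfaffian descends to a morphism
$$
\pi\colon\Sk_{10}\git\SL_{10}\lrarr S_5,
$$
which is generically finite of degree $N$. The next proposition shows that we have found all representations that specialize to $M_0$. A general quintic may well have further representations, whose limits are different from $M_0$ or which escape to infinity.

\begin{prop}\label{prop_local}
The image of $M_0$ is an isolated point of the fibre of $\pi$ over $\det A$, and the local degree of $\pi$ at this point is $n$.
\end{prop}
\begin{proof}
By Lemma \ref{lem_End} the stabilizer of $M_0$ is the torus $\mathbb T=\{\diag(a,a^{-1})\}$. Let us check that the orbit of $M_0$ is closed. By Luna's criterion \cite{L2} it is enough to do this for the orbit under the centralizer of $\mathbb T$, that is, for the $\SL_5\times\SL_5$-orbit of $A$. As $\det A$ is irreducible, $A$ cannot be brought to block triangular form. Hence $A$ is a stable representation of the Kronecker quiver, and its orbit is closed \cite{K}.

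The tangent space to the orbit of $M_0$ has dimension $98$ and consists of the matrices $\Lambda(\xi,-\xi^t)$ with $\xi\in\mathfrak{sl}_{10}$. If $M(D,B,C)$ is such a matrix, then $\beta(B)=\gamma(C)=0$ by Lemma \ref{lem_q}, and $\delta(D)=0$ by the invariance of the Pfaffian. Therefore the $\mathbb T$-invariant subspace $\fA\oplus\fB\oplus\fC\subset\Sk_{10}$, which has dimension $127$, is a complement to this tangent space.

The torus acts on $\fA$, $\fB$, $\fC$ with weights $0$, $2$, $-2$. By the slice theorem \cite{L1} the germ of $\Sk_{10}\git\SL_{10}$ at the image of $M_0$ is the germ at the vertex of the cone $\fA\times\Sigma$, where $\Sigma\subset\fB\otimes\fC$ is the variety of tensors of rank at most one. This cone has degree $n$. By (\ref{eqn_expansion}) the linear part of $\pi-\det A$ at the vertex is
$$
(D,B\otimes C)\longmapsto\delta(D)+q_A(B,C),
$$
and by Proposition \ref{prop_mu} it vanishes on the cone only at the vertex. So the $126$ components of $\pi-\det A$ form a system of parameters generating a reduction of the maximal ideal. The local degree of $\pi$ is then equal to the multiplicity of the cone, which is $n$.
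\end{proof}

\section{Real Pfaffian representations}

In this section we carry out the construction over $\bbR$. We need a matrix $A$ for which all the nodes are real, and a form $g$ for which all the points of the fibre of $\mu$ are real. To find $A$ we use a Gr\"obner degeneration, following a well-known method of real enumerative geometry (see \cite{So}).

\begin{lemma}\label{lem_real_nodes}
There is a non-empty open set of real matrices $A\in\Mat_5$ for which $Z$ consists of $50$ distinct real points.
\end{lemma}
\begin{proof}
The ideal $\mathbf I$ has a square-free initial monomial ideal \cite{St}. Hence there is a one-parameter subgroup $\tau$ of the diagonal torus of $\bbP^{24}$ such that the flat limit $\Delta_0$ of $\tau(a)\Delta$ for $a\to 0$ is a reduced union of coordinate subspaces. A general real linear subspace $L\simeq\bbP^4$ meets $\Delta_0$ transversally in $50$ points, and all of them are real.

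For small real $a\ne 0$ the intersection $L\cap\tau(a)\Delta$ is transversal and has exactly one point near each of these. By uniqueness this point is fixed by complex conjugation. So the real subspace $\tau(a)^{-1}L$ meets $\Delta$ transversally in $50$ real points, and the same holds for all nearby real subspaces.
\end{proof}

The open set of Lemma \ref{lem_real_nodes} is Zariski dense in $\Mat_5$, so we may take in it the general matrix $A$ of Section \ref{sec_det}. We then choose the vectors $p$, the maps $\beta$, $\gamma$, the constants $\lambda_p$ and the subspaces $\fA$, $\fB$, $\fC$ to be real. The proof of the next lemma is Varchenko's argument from \cite{V}.

\begin{lemma}\label{lem_real_fibre}
There is a real form $g\in S_5\setminus I_5$ whose class is a regular value of $\mu$ and has only real preimages.
\end{lemma}
\begin{proof}
We number the points of $Z$ from $1$ to $50$. Let $V\subset\bbR^{50}$ be the space of real vectors in the image of $\gamma$. By Lemmas \ref{lem_q} and \ref{lem_uniform} the vectors $(\lambda_i\beta_i(B))$ with $B$ real are orthogonal to $V$. By Lemma \ref{lem_rank} they fill the whole of $V^\perp$.

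Choose a general real $g$ such that the numbers $t_i=\lambda_ig(p_i)$ are positive for $i\le 49$. Its class is a regular value of $\mu$, and $\sum_{i=1}^{50}t_i=0$. Consider the $24$-dimensional affine space $\{y\in V: y_{50}=1\}$. By Lemma \ref{lem_uniform} the $49$ hyperplanes $y_i=0$ are in general position in this space. Such an arrangement has $\binom{49-1}{24}=n$ bounded chambers.

On each bounded chamber the function $\sum_{i\le 49}t_i\log|y_i|$ attains its maximum at an interior point $y$. The vector $(t_i/y_i)\in\bbR^{50}$ is then orthogonal to all $z\in V$ with $z_{50}=0$. It is also orthogonal to $y$, because the $t_i$ sum to zero. So it lies in $V^\perp$, and there are real $B\in\fB$ and $C\in\fC$ with
$$
\lambda_i\beta_i(B)=t_i/y_i,\qquad \gamma_i(C)=y_i.
$$
By Lemma \ref{lem_q} we have $q_A(B,C)\equiv g$ modulo $I_5$. Different chambers give different points of $\bbP(\fC)$, so we have found all $n$ points of the fibre.
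\end{proof}

\begin{thm}\label{thm_real}
There is a non-empty open set of real quintic forms, each of which has at least $\binom{48}{24}$ real Pfaffian representations that are pairwise inequivalent over $\bbC$.
\end{thm}
\begin{proof}
We apply Lemma \ref{lem_deform} to the form $g$ of Lemma \ref{lem_real_fibre}, with a real linear form $\ell$. The points $w_k$ are real, and for real $s$ so are the maps $\Phi_s$. By uniqueness in the implicit function theorem the matrices $M_k(s)$ are real. For small real $s\ne 0$ the Pfaffian is a submersion at each of them, hence every real quintic close to $\det A+s^2g$ has real representations close to $M_1(s),\ldots,M_n(s)$. They are pairwise inequivalent by Lemma \ref{lem_distinct}, as in the proof of Theorem \ref{thm_main}.
\end{proof}

\appendix

\section{The Hilbert function of a determinantal ideal}

As in the proof of Lemma \ref{lem_Z}, let $T$ be the polynomial ring in the entries of the generic $5\times 5$ matrix and let $\mathbf I$ be the ideal of its $4\times 4$ minors. Denote by $\mathbf I'$ the ideal generated by the $3\times 3$ minors of the first three rows, and put $\mathbf J=\mathbf I+\mathbf I'$.

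By a theorem of Hochster and Eagon \cite{HE} (see also \cite[\S 5]{BV}) the ring $T/\mathbf J$ is a Cohen--Macaulay domain. Its dimension is $20$. Indeed, a general point of its spectrum is given by a three-dimensional subspace of $\bbC^5$, a plane in this subspace, three vectors in the plane and two vectors in the subspace, and these data depend on $6+2+6+6$ parameters.

\begin{prop}\label{prop_J}
Let $J\subset S$ be the ideal obtained from $\mathbf J$ by substituting a general $A\in\Mat_5$ for the generic matrix. Then $J$ has no zeros in $\bbP^4$, and $\dim J_4=50$.
\end{prop}
\begin{proof}
We first compute the dimensions of $\mathbf J_3$ and $\mathbf J_4$. The ideal $\mathbf I'$ is resolved by the Eagon--Northcott complex \cite[\S 2]{BV}, so it has $10$ cubic generators with $3\binom{5}{4}=15$ linear relations. Hence $\dim\mathbf J_3=10$ and $\dim\mathbf I'_4=10\cdot 25-15=235$.

The ten $4\times 4$ minors that involve all of the first three rows belong to $\mathbf I'$ by Laplace expansion. To deal with the other fifteen, consider the grading of $T$ by the degrees in the entries of each row. Each of these minors has degree zero in one of the first three rows, while a non-zero homogeneous element of $\mathbf I'$ has positive degree in all three. So the fifteen minors are linearly independent modulo $\mathbf I'$, and $\dim\mathbf J_4=250$.

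The ring $S/J$ is the quotient of $T/\mathbf J$ by $20$ general linear forms. They form a system of parameters, so $J$ has no zeros in $\bbP^4$. As $T/\mathbf J$ is Cohen--Macaulay, they also form a regular sequence. Thus the Hilbert series of $S/J$ is
$$
(1-z)^{20}\bigl((1-z)^{-25}-10z^3-250z^4+O(z^5)\bigr)=(1-z)^{-5}-10z^3-50z^4+O(z^5),
$$
and we conclude that $\dim J_4=50$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, {\it Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[B]{B} A.~Beauville, {\it Determinantal hypersurfaces}, with an appendix by F.-O.~Schreyer, Michigan Math. J. 48 (2000), 39--64.

\bibitem[BV]{BV} W.~Bruns, U.~Vetter, {\it Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem[CM]{CM} L.~Chiantini, C.~Madonna, {\it ACM bundles on a general quintic threefold}, Matematiche (Catania) 55 (2000), 239--258.

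\bibitem[F]{F} D.~Faenzi, {\it Ulrich bundles on K3 surfaces}, Algebra Number Theory 13 (2019), 1443--1454.

\bibitem[GN]{GN} T.~H.~Gulliksen, O.~G.~Neg\aa rd, {\it Un complexe r\'esolvant pour certains id\'eaux d\'eterminantiels}, C. R. Acad. Sci. Paris S\'er. A 274 (1972), 16--18.

\bibitem[HE]{HE} M.~Hochster, J.~A.~Eagon, {\it Cohen--Macaulay rings, invariant theory, and the generic perfection of determinantal loci}, Amer. J. Math. 93 (1971), 1020--1058.

\bibitem[IM]{IM} A.~Iliev, D.~Markushevich, {\it Quartic 3-fold: Pfaffians, vector bundles, and half-canonical curves}, Michigan Math. J. 47 (2000), 385--394.

\bibitem[K]{K} A.~D.~King, {\it Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[L1]{L1} D.~Luna, {\it Slices \'etales}, Bull. Soc. Math. France, M\'emoire 33 (1973), 81--105.

\bibitem[L2]{L2} D.~Luna, {\it Adh\'erences d'orbite et invariants}, Invent. Math. 29 (1975), 231--238.

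\bibitem[MT]{MT} D.~Markushevich, A.~Tikhomirov, {\it The Abel--Jacobi map of a moduli component of vector bundles on the cubic threefold}, J. Algebraic Geom. 10 (2001), 37--62.

\bibitem[OT]{OT} P.~Orlik, H.~Terao, {\it The number of critical points of a product of powers of linear functions}, Invent. Math. 120 (1995), 1--14.

\bibitem[So]{So} F.~Sottile, {\it Real solutions to equations from geometry}, University Lecture Series 57, Amer. Math. Soc., 2011.

\bibitem[St]{St} B.~Sturmfels, {\it Gr\"obner bases and Stanley decompositions of determinantal rings}, Math. Z. 205 (1990), 137--144.

\bibitem[T]{T} R.~P.~Thomas, {\it A holomorphic Casson invariant for Calabi--Yau 3-folds, and bundles on K3 fibrations}, J. Differential Geom. 54 (2000), 367--438.

\bibitem[V]{V} A.~Varchenko, {\it Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compositio Math. 97 (1995), 385--401.

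\end{thebibliography}

\end{document}
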